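\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\rest}{\upharpoonright}

\title[MAD families with pseudocompact hyperspaces]{A short construction of MAD families with pseudocompact hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short common proof of two theorems of Corral and Rodrigues: a MAD family with pseudocompact Vietoris hyperspace exists under $\mathfrak{ap}=\mathfrak c$, and one of size $\omega_1$ exists under $\diamondsuit(\mathfrak b)$. We show that a diagonal form of tightness makes the hyperspace pseudocompact, and we obtain this property from the usual recursions for building MAD families. The argument also gives the recent extension of the first theorem to $\mathfrak b=\mathfrak c$, due to Rodrigues and Ynone.
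\end{abstract}

\maketitle

\section{Introduction}

The \emph{Vietoris hyperspace} $\exp(X)$ of a $T_1$ space $X$ has the nonempty closed subsets of $X$ as its points. A base for its topology is given by the sets
$$\langle U_0,\dots,U_k\rangle=\Big\{H\in\exp(X): H\subseteq\bigcup_{i\leq k}U_i\text{ and }H\cap U_i\neq\emptyset\text{ for all }i\leq k\Big\},$$
where $U_0,\dots,U_k$ are open in $X$. Compactness passes from $X$ to $\exp(X)$ \cite{Vietoris}. J.~Ginsburg \cite{Ginsburg} asked which spaces have a \emph{pseudocompact} hyperspace, that is, one on which all continuous real-valued functions are bounded.

Much of the work on this problem concerns Isbell--Mr\'owka spaces. An infinite family $\cA\subseteq[\omega]^\omega$ is \emph{almost disjoint} if any two of its members have finite intersection. It is \emph{MAD} if, in addition, each infinite subset of $\omega$ has infinite intersection with some member. The space $\Psi(\cA)$ is the set $\omega\cup\cA$, where the points of $\omega$ are isolated and the sets $\{a\}\cup(a\setminus n)$, $n\in\omega$, form a local base at $a\in\cA$. Thus $\omega$ is dense and all subsets of $\cA$ are closed. The family $\cA$ is called \emph{pseudocompact} when $\exp(\Psi(\cA))$ is.

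M.~Hru\v s\'ak, F.~Hern\'andez-Hern\'andez and I.~Mart\'inez-Ruiz \cite{HHM} showed that all MAD families are pseudocompact if $\mathfrak p=\mathfrak c$, and that some are not if $\mathfrak h<\mathfrak c$. By \cite{GHRTT}, all of them are pseudocompact exactly when the Baire number of $\omega^*$ exceeds $\mathfrak c$. It is not known whether ZFC proves that at least one is. C.~Corral and V.~O.~Rodrigues obtained one from each of two hypotheses, whose definitions are recalled in Section~\ref{sec:models}.

\begin{theorem}[Corral and Rodrigues \cite{CR}]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] Under $\mathfrak{ap}=\mathfrak c$, some MAD family is pseudocompact.
\item[(b)] Under $\diamondsuit(\mathfrak b)$, some MAD family of size $\omega_1$ is pseudocompact.
\end{enumerate}
\end{theorem}

The two parts have separate proofs in \cite{CR}. Each construction keeps track of sequences in the hyperspace, of candidates for their accumulation points and of the neighbourhoods that could spoil these candidates, and each has its own verification. Rodrigues and F.~Y.~Ynone \cite{RY} recently improved (a): if $\mathfrak b=\mathfrak c$, then any almost disjoint family of size less than $\mathfrak c$ is contained in a pseudocompact MAD family. They keep the recursion of \cite{CR} and supply a new extension step. That step rests on four auxiliary lemmas and on the $P^+$ property of ideals with fewer than $\mathfrak d$ generators.

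In this paper we take the hyperspace out of the constructions. Section~\ref{sec:tight} isolates a combinatorial property of MAD families and shows that it implies pseudocompactness. Section~\ref{sec:models} obtains this property from $\mathfrak b=\mathfrak c$ and from $\diamondsuit(\mathfrak b)$, by recursions whose only inductive hypothesis is almost disjointness. This proves Theorem~\ref{main} together with the theorem of \cite{RY}. Weak separation, almost disjoint refinements, selectors and $P^+$ ideals are not needed.

Apart from elementary properties of clubs, we quote three standard facts: $\mathfrak b$ is regular and uncountable \cite{Blass}; $\mathfrak{ap}\leq\mathfrak b$ \cite{Brendle}; and every regular uncountable $\kappa$ can be partitioned into $\kappa$ stationary sets \cite[Theorem 8.10]{Jech}. We identify $n$ with $\{0,\dots,n-1\}$, we put $\min\emptyset=0$, and ``almost all'' means all but finitely many.

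\section{Diagonally tight MAD families}\label{sec:tight}

Given an almost disjoint family $\cA=\{a_\alpha:\alpha<\kappa\}$, always enumerated without repetitions, and a set $Y\subseteq\omega$, write
$$T(Y)=\{\alpha<\kappa: a_\alpha\cap Y\text{ is infinite}\}.$$
So $\cA$ is MAD if and only if $T(Y)\neq\emptyset$ for every infinite $Y$.

\begin{definition}\label{def}
A MAD family $\{a_\alpha:\alpha<\kappa\}$ is \emph{diagonally tight} if the following holds. Whenever $E\subseteq\kappa$ is countable and $(Y_s:s\in[\kappa]^{<\omega})$ is a family of subsets of $\omega$ such that every $T(Y_s)\cap E$ is infinite, there is $\alpha<\kappa$ such that
$$\alpha\in T(Y_s)\quad\text{for all }s\in[\alpha]^{<\omega}.$$
\end{definition}

This is modelled on tight, or $\aleph_0$-MAD, families \cite{HG, Kurilic}, in which any countably many infinite sets of the form $T(Y)$ have a common element. Here the sets that $a_\alpha$ has to meet depend on $\alpha$. A diagonal principle of a similar shape, for subsets of $\omega_1$, is studied in \cite[Section 5]{Kostana}.

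As in \cite{CR}, a \emph{fin sequence} is a sequence $(C_n:n\in\omega)$ of pairwise disjoint nonempty finite subsets of $\omega$. We call its terms \emph{blocks}. The following reduction is due to Rodrigues and A.~H.~Tomita \cite[Proposition 2.1]{RT}. It also underlies \cite{CR} and \cite{RY}, and we prove it only for completeness.

\begin{lemma}\label{fin}
If every fin sequence has an accumulation point in $\exp(\Psi(\cA))$, then $\cA$ is pseudocompact.
\end{lemma}

\begin{proof}
Suppose that $\varphi:\exp(\Psi(\cA))\to\mathbb R$ is continuous and unbounded. The nonempty finite subsets of $\omega$ are dense in the hyperspace, so there are such sets $H_n$ with $|\varphi(H_n)|\to\infty$. We may assume that they converge in $2^\omega$ to some $D\subseteq\omega$. Passing to a further subsequence, we may assume that the sets $C_n=H_n\setminus D$ either are all empty or form a fin sequence. Let $L$ be empty in the first case and an accumulation point of $(C_n)$ in the second.

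The set $L\cup\overline D$ is closed and nonempty. Let $\langle U_0,\dots,U_k\rangle$ be a neighbourhood of it. For infinitely many $n$, the set $H_n\subseteq C_n\cup D$ is contained in $\bigcup_iU_i$ and meets each $U_i$ that meets $L$. Any other $U_i$ meets $D$, and hence meets almost all $H_n$. So $(H_n)$ accumulates at $L\cup\overline D$, contradicting the continuity of $\varphi$.
\end{proof}

The accumulation point in the next proof is the greedily chosen subfamily used in \cite{CR}. The idea of treating a finite subfamily separately, and otherwise working with countably many of its members, appears in \cite{RY}. The last paragraph of the proof is the usual analysis of Vietoris neighbourhoods, as in \cite{GHRTT, CR, RY}.

\begin{proposition}\label{key}
Every diagonally tight MAD family is pseudocompact.
\end{proposition}

\begin{proof}
Let $\cA=\{a_\alpha:\alpha<\kappa\}$ be diagonally tight. By Lemma~\ref{fin}, it suffices to find an accumulation point for a given fin sequence $(C_n)$. For finite $s\subseteq\kappa$ let
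$$Z_s=\bigcup\{C_n: C_n\cap a_\beta\neq\emptyset\text{ for all }\beta\in s\}.$$
These sets decrease as $s$ grows. Since the blocks are finite and disjoint,
\begin{equation}\label{step}
\alpha\in T(Z_s)\iff Z_{s\cup\{\alpha\}}\text{ is infinite}.
\end{equation}
Define $B\subseteq\kappa$ by the recursive rule
\begin{equation}\label{greedy}
\alpha\in B\iff \alpha\in T(Z_s)\text{ for all }s\in[B\cap\alpha]^{<\omega}.
\end{equation}
Then $Z_s$ is infinite for every $s\in[B]^{<\omega}$. This is clear for $s=\emptyset$, and otherwise it follows from \eqref{greedy} and \eqref{step} with $\alpha=\max s$. By \eqref{step} again, $B\subseteq T(Z_s)$ for every $s\in[B]^{<\omega}$.

\medskip
\textbf{Claim:} If $Y\subseteq\omega$ and $Y\cap Z_s$ is infinite for all $s\in[B]^{<\omega}$, then $T(Y)\cap B\neq\emptyset$.

\medskip
Replacing $Y$ by $Y\cap Z_\emptyset$, we may assume that $Y\subseteq Z_\emptyset$.

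\textbf{Case 1:} $B$ or $T(Y)$ is finite. Then there are only finitely many distinct sets $T(Y\cap Z_s)$ with $s\in[B]^{<\omega}$. They decrease as $s$ grows, and they are nonempty because $\cA$ is MAD. So they have a common element. It lies in $T(Y)$, and it lies in $B$ by \eqref{greedy}.

\textbf{Case 2:} $B$ and $T(Y)$ are infinite. Take a countable $E\subseteq\kappa$ having infinite intersection with both. Put $Y_\emptyset=Y$, and $Y_s=Z_{s\cap B}$ for nonempty $s\in[\kappa]^{<\omega}$. Each $T(Y_s)$ contains $T(Y)$ or $B$, so Definition~\ref{def} applies. It gives $\alpha\in T(Y)\subseteq T(Z_\emptyset)$ such that $\alpha\in T(Z_s)$ for all nonempty $s\in[B\cap\alpha]^{<\omega}$. By \eqref{greedy}, $\alpha\in B$. The claim is proved.

\medskip
The closed set $\cB=\{a_\beta:\beta\in B\}$ is nonempty, by the claim for $Y=\omega$. We check that $(C_n)$ accumulates at $\cB$. Suppose that $\cB\in\langle U_0,\dots,U_k\rangle$ and let $Y=\omega\setminus\bigcup_iU_i$. Each member of $\cB$ is a point of some open set $U_i$, so $T(Y)\cap B=\emptyset$. By the claim, $Y\cap Z_s$ is finite for some $s\in[B]^{<\omega}$. Enlarging $s$ within $B$, we may assume that for each $i\leq k$ there is $\beta_i\in s$ with $a_{\beta_i}\in U_i$. Infinitely many blocks lie in $Z_s$, and almost all of these miss the finite set
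$$(Y\cap Z_s)\cup\bigcup_{i\leq k}(a_{\beta_i}\setminus U_i).$$
Each such block is contained in $\bigcup_iU_i$ and meets every $a_{\beta_i}$ inside $U_i$. Hence it belongs to $\langle U_0,\dots,U_k\rangle$.
\end{proof}

\section{Models with diagonally tight MAD families}\label{sec:models}

Recall that $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination $\leq^*$. The cardinal $\mathfrak{ap}$ is the least $\kappa$ for which there is an almost disjoint family $\{a_\alpha:\alpha<\kappa\}$ such that some subset of $\kappa$ is not of the form $T(Y)$. All we need to know about it is that $\mathfrak{ap}\leq\mathfrak b$.

Each step of the next recursion is the familiar one for building tight families from $\mathfrak b=\mathfrak c$ (compare \cite{HG, Kurilic}). The diagonal property comes from returning to each countable subfamily stationarily often.

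\begin{theorem}[$\mathfrak b=\mathfrak c$]\label{thmb}
Every almost disjoint family of size less than $\mathfrak c$ is contained in a diagonally tight MAD family.
\end{theorem}

\begin{proof}
Let the given family be $\{a_\alpha:\alpha<\lambda\}$, where $\omega\leq\lambda<\mathfrak c$, and write $[\omega]^\omega=\{X_\alpha:\lambda\leq\alpha<\mathfrak c\}$. As $\mathfrak c$ is regular and $\mathfrak c^\omega=\mathfrak c$, we can partition $\mathfrak c$ into stationary sets $S_E$ indexed by $E\in[\mathfrak c]^\omega$. For $\alpha\in S_E$, put $E_\alpha=E$ if $E\subseteq\alpha$, and $E_\alpha=\omega$ otherwise. Every $E\in[\mathfrak c]^\omega$ is bounded in $\mathfrak c$, so it equals $E_\alpha$ for stationarily many $\alpha$.

At stage $\alpha\in[\lambda,\mathfrak c)$, list $\{a_\beta:\beta\in E_\alpha\}$ without repetitions as $(b_n:n\in\omega)$. Using $|\alpha|<\mathfrak b$ twice, choose first $h$ and then $g$ in $\omega^\omega$ so that $h(n)\geq n$ for all $n$, and:
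\begin{enumerate}
\item[(i)] for each $\beta<\alpha$, we have $a_\beta\cap b_n\subseteq h(n)$ for almost all $n$;
\item[(ii)] for each $X\in\{\omega\}\cup\{X_\xi:\lambda\leq\xi<\alpha\}$, we have $\min\big((X\cap b_n)\setminus h(n)\big)<g(n)$ for almost all $n$.
\end{enumerate}
Let
$$a=\bigcup_{n\in\omega}\big(b_n\cap[h(n),g(n))\big).$$
By (i), $a$ is almost disjoint from every $a_\beta$ with $\beta<\alpha$. If $X$ is as in (ii) and $X\cap b_n$ is infinite for infinitely many $n$, then $a\cap X$ is infinite. In particular, $a$ is infinite. Put $a_\alpha=a\cup X_\alpha$ if $X_\alpha$ is almost disjoint from every $a_\beta$ with $\beta<\alpha$, and $a_\alpha=a$ otherwise. This last clause makes $\{a_\alpha:\alpha<\mathfrak c\}$ MAD.

Let $E$ and $(Y_s)$ be as in Definition~\ref{def}, and write $Y_s=X_{\xi(s)}$. For club many $\alpha$ we have $\xi(s)<\alpha$ for all $s\in[\alpha]^{<\omega}$. Take such an $\alpha\geq\lambda$ with $E_\alpha=E$. If $s\in[\alpha]^{<\omega}$, then $Y_s$ occurs in (ii) at stage $\alpha$, and it has infinite intersection with infinitely many of the sets $b_n$ of that stage. Hence $\alpha\in T(Y_s)$.
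\end{proof}

We turn to the principle $\diamondsuit(\mathfrak b)$ of J.~Moore, M.~Hru\v s\'ak and M.~D\v zamonja \cite{MHD}. It asserts that for every $F:2^{<\omega_1}\to\omega^\omega$ which is Borel on each level $2^\alpha$, there is a sequence $(g_\alpha:\alpha<\omega_1)$ in $\omega^\omega$ such that
$$\{\alpha<\omega_1: g_\alpha\not\leq^*F(t\rest\alpha)\}\text{ is stationary for every }t\in2^{\omega_1}.$$
The recursion below is the one that yields $\mathfrak a=\omega_1$ in \cite[Theorem 7.2]{MHD}, and it is also used in \cite{CR}. Only the function $F$ is different.

\begin{theorem}[$\diamondsuit(\mathfrak b)$]\label{thmd}
There is a diagonally tight MAD family of size $\omega_1$.
\end{theorem}

\begin{proof}
For $\alpha\leq\omega_1$, a pair
$$t=\big((A_\beta:\beta<\alpha),\ (Y_s:s\in[\alpha]^{<\omega})\big)$$
of families of subsets of $\omega$ can be viewed as a subset of $I_\alpha=(\alpha\sqcup[\alpha]^{<\omega})\times\omega$. Fix a bijection from $\omega_1$ onto $I_{\omega_1}$. It maps $\alpha$ onto $I_\alpha$ for all $\alpha$ in some club $K$ of infinite ordinals. For $\alpha\in K\cup\{\omega_1\}$ it therefore identifies these pairs with the elements of $2^\alpha$, compatibly with restrictions.

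Fix a bijection $e_\alpha:\omega\to\alpha$ for each $\alpha\in[\omega,\omega_1)$. For $\alpha\in K$ and $t\in2^\alpha$ as above, let
$$F(t)(n)=\max_{s\subseteq e_\alpha[n]}\ \min\Big(Y_s\setminus\Big(n\cup\bigcup_{i<n}A_{e_\alpha(i)}\Big)\Big),$$
and let $F$ be constant on the other levels. This function is Borel on each level. Let $(g_\alpha:\alpha<\omega_1)$ be given by $\diamondsuit(\mathfrak b)$.

Start with a partition $\{a_n:n\in\omega\}$ of $\omega$ into infinite sets. At stage $\alpha\in[\omega,\omega_1)$, put $W^\alpha_n=n\cup\bigcup_{i<n}a_{e_\alpha(i)}$. This set is coinfinite, being almost disjoint from $a_{e_\alpha(n)}$. Define
$$a_\alpha=\bigcup_{n\in\omega}\Big(\big(g_\alpha(n)\setminus W_n^\alpha\big)\cup\{\min(\omega\setminus W^\alpha_n)\}\Big).$$
The $n$th term of this union is finite, nonempty and disjoint from $W^\alpha_n$. So $a_\alpha$ is infinite and almost disjoint from its predecessors. Let $\cA=\{a_\alpha:\alpha<\omega_1\}$.

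Suppose that $(Y_s:s\in[\omega_1]^{<\omega})$ is a family of subsets of $\omega$, none of which is almost contained in a finite union of members of $\cA$. Let $t\in2^{\omega_1}$ be the pair formed by $(a_\beta:\beta<\omega_1)$ and this family, and take $\alpha\in K$ with $g_\alpha\not\leq^*F(t\rest\alpha)$. Given $s\in[\alpha]^{<\omega}$, there are infinitely many $n$ with $s\subseteq e_\alpha[n]$ and $F(t\rest\alpha)(n)<g_\alpha(n)$. For each of them, $Y_s\setminus W^\alpha_n$ is nonempty, and its least element lies in $a_\alpha\setminus n$. Thus $\alpha\in T(Y_s)$ for all $s\in[\alpha]^{<\omega}$.

If $Y$ were infinite with $T(Y)=\emptyset$, the constant family $Y_s=Y$ would contradict the previous paragraph. So $\cA$ is MAD. That paragraph also applies whenever all the sets $T(Y_s)$ are infinite, so $\cA$ is diagonally tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{key}, the families given by Theorems~\ref{thmb} and~\ref{thmd} are pseudocompact. The first yields the theorem of \cite{RY}, and hence (a), because $\mathfrak{ap}\leq\mathfrak b\leq\mathfrak c$. The second yields (b).
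\end{proof}

J.~Pelayo-G\'omez \cite{Pelayo} has recently constructed a tight MAD family of size $\omega_1$ from $\mathfrak d=\omega_1$ alone. In view of Proposition~\ref{key}, this suggests the following.

\begin{question}
Does $\mathfrak d=\omega_1$ imply that there is a diagonally tight MAD family?
\end{question}

\end{document}
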